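# Entropy-independent constraints on holographic dark energy with the event horizon cutoff

Claude

*Autonomous unpublished manuscript*

## Abstract

We test holographic dark energy with the future event horizon cutoff without choosing a horizon entropy. If the entropy grows no faster than a given power of the area, we prove that cosmic distances obey one of two sharp inequalities: an upper bound on the CMB shift parameter, or a lower bound on the supernova and BAO distances. Neither contains a dark energy parameter. With linearly propagated errors, the DESI DR2, *Planck* and Pantheon+ data violate the two bounds by 5.3σ and 5.1σ for all entropies that grow no faster than the area. For all entropies that grow no faster than the volume, including the whole Barrow range, the violations are 3.8σ and 3.6σ. The corresponding figures for ΛCDM are 2.9σ and 2.0σ. Lastly, we give an event horizon model with a faster growing entropy which escapes the bounds and fits the combined data as well as ΛCDM.

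## 1 Introduction

The origin of cosmic acceleration remains unknown, and recent baryon acoustic oscillation (BAO) data suggest that the dark energy (DE) density evolves (DESI Collaboration 2025, 2026). Holographic dark energy (HDE) ties this evolution to an infrared cutoff $R$ and its entropy $S$ (Cohen, Kaplan & Nelson 1999; Li 2004):

$$\rho_{\rm de}\propto S(R)/R^4 . \tag{1}$$

The area law gives $\rho_{\rm de}=3n^2M_{\rm P}^2R^{-2}$. Li (2004) identified $R$ with the future event horizon,

$$R=a\int_t^{t_{\rm end}}\frac{dt'}{a(t')} . \tag{2}$$

Akhlaghi et al. (2018) compared this cutoff with the Ricci and Granda–Oliveros cutoffs. They rejected the latter two and found the event horizon model acceptable, with an Akaike difference $\Delta{\rm AIC}\simeq5.5$ relative to ΛCDM. Later work on the surviving cutoff falls into three groups.

- **Area law.** Wu et al. (2025) found a 5.2σ disagreement between the values of $n$ preferred by *Planck* and by late-time data. They ruled out the original model and left its extensions open.

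- **Particular entropies.** The Rényi (Moradpour et al. 2018), Tsallis (Saridakis et al. 2018), Barrow (Barrow 2020; Saridakis 2020) and two-exponent (Luciano & Saridakis 2026) entropies each define a model. The Barrow and Tsallis models are compatible with late-time data (Luciano, Paliathanasis & Saridakis 2025). Kumar et al. (2026) added the cosmic microwave background (CMB) for three families and found no preference over ΛCDM. Chen et al. (2026) fitted nine entropy–cutoff combinations. Each such fit applies only to the chosen formula.

- **Arbitrary entropy.** Yerokhin (2026) showed that $R$ has at most one maximum, and that the local slope of the entropy fixes the direction of the phantom crossing there. Kumar et al. (2026) obtained an upper limit on the equation of state (EoS). These statements concern $w_{\rm de}$, which is not measured directly.

Here we derive inequalities among the measured distances themselves. They hold for every entropy function whose local exponent

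$$\delta(R)=\frac{d\ln S}{d\ln A},\qquad A=4\pi R^2, \tag{3}$$

stays at or below a constant $\delta_0$ (Table 1). A single test therefore covers an infinite-dimensional class of models. The closest precedent for the method is Lewis & Chamberlain (2025), who bounded acoustic distances for non-phantom DE. Their hypothesis fails for HDE, which can become phantom.

**Table 1.** Classes of event horizon models. Each contains the previous one.

| Class | $\delta_0$ | Examples |
|---|---|---|
| 1 | 1 | area law with any $n$; Rényi |
| 2 | 3/2 | Barrow with constant or running local exponent $0\le\Delta\le1$; positive sums of powers up to the volume law |
| 3 | 2 | any $\rho_{\rm de}$ that does not increase with $R$; ΛCDM |

Section 2 contains the background equations and the proof of the inequalities. Section 3 compares them with the data and presents a model outside the three classes. We summarize in Section 4.

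## 2 Cosmology in HDE models with arbitrary entropy

### 2.1 Background cosmology

We consider a flat FRW universe with separately conserved radiation, matter and DE. We set $c=1$ and measure lengths in units of $(H_0\sqrt{\Omega_{\rm m0}})^{-1}$. The Friedmann equation is

$$H^2=M(z)+F(R),\qquad M(z)=(1+z)^3\,[1+a_{\rm eq}(1+z)], \tag{4}$$

where $F\propto S/R^4$ is positive and continuously differentiable. The proofs use only that $M>0$ and $M'>0$, with a prime denoting $d/dz$.

Let $d(z)=\int_0^z dz/H$ be the comoving distance. In these units the CMB shift parameter is $\mathcal R=d(z_*)$, where $z_*$ is the redshift of last scattering. By Eq. (2), the comoving horizon is

$$X(z)\equiv(1+z)R(z)=R_0+d(z). \tag{5}$$

Conservation of DE gives

$$w_{\rm de}=-1+\frac23\,(2-\delta)\left(1-\frac1{HR}\right). \tag{6}$$

Fix $1\le\delta_0\le2$ and put $s=4-2\delta_0$. The condition $\delta\le\delta_0$ is equivalent to

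$$R^sF(R)\ \text{ is non-increasing in } R. \tag{7}$$

We need it only for the radii reached at $0\le z\le z_*$. We shall also use two known facts, whose short derivations we repeat.

- **The horizon has at most one turning point** (Yerokhin 2026). Eq. (5) gives $(1+z)R'=1/H-R$. Where $R'=0$ we have $H'=M'/2H>0$, and hence $R''=-H'/[(1+z)H^2]<0$. Every stationary point is thus a strict maximum, so there is at most one.

- **A sufficient condition for Eq. (2)** (see Kumar et al. 2026). Suppose that $R^2F$ is non-decreasing, that $F\to\infty$ as $R\to0$, and that $H_0R_0<1$. We have $\dot R=HR-1$, and $(HR)^2=MR^2+R^2F$ decreases while $R$ does. Hence $R$ reaches zero in a finite time, at which $H$ diverges and $X\to0$. Integrating $\dot X=-1/a$ then gives Eq. (2), so this solution of Eqs (4) and (5) is a true event horizon.

### 2.2 Bounds on the distances

Choose $0<z_1<z_2<z_*$, write $d_i=d(z_i)$, and define the observable

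$$r=\frac{d_2-d_1}{z_2-z_1}. \tag{8}$$

We compare the model with solutions of the power-law equation

$$Y'=\big[M+\bar F\big]^{-1/2},\qquad \bar F=C\left[\frac{(1+z)\,r}{Y}\right]^s. \tag{9}$$

Two solutions are needed, each with its own constant $C$:

$$Y_{\rm I}(z_1)=(1+z_1)r,\qquad Y_{\rm I}(z_2)=(1+z_2)r, \tag{10}$$

$$Y_{\rm II}(0)=(1+z_1)r-d_1,\qquad Y_{\rm II}(z_1)=(1+z_1)r. \tag{11}$$

They depend on the model only through $d_1$ and $d_2$. Our main result is that **every model satisfying Eq. (7) obeys one of the following bounds.**

**Case I.** If $R(z_1)>R(z_2)$, then

$$\mathcal R\le d_2+\Phi(r),\qquad \Phi(r)\equiv Y_{\rm I}(z_*)-Y_{\rm I}(z_2). \tag{12}$$

**Case II.** If $R(z_1)\le R(z_2)$, then

$$d(z)\ge \bar d(z)\equiv Y_{\rm II}(z)-Y_{\rm II}(0)\qquad\text{for all } z_1\le z\le z_2. \tag{13}$$

To prove this, note first that Eq. (5) implies

$$(1+z_2)\,[R(z_1)-R(z_2)]=(z_2-z_1)\,[R(z_1)-r].$$

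The constant $\kappa=(1+z_1)[R(z_1)-r]$ is therefore positive in Case I and non-positive in Case II.

The comparison solution exists and is unique in each case. For a fixed positive initial value, the increment of $Y$ over an interval decreases continuously and strictly with $C$. It runs from $\int M^{-1/2}dz$ at $C=0$ to zero as $C\to\infty$. The required increments, $d_2-d_1$ and $d_1$, lie in this range because $F>0$. In Case II the initial value is $Y_{\rm II}(0)=R_0-\kappa>0$.

For the relevant $Y$, define

$$e=X-Y-\kappa,\qquad \xi=\frac XY=1+\frac{\kappa+e}{Y},\qquad \tau=\frac{F(R)}{\bar F}.$$

By Eqs (4) and (9), $e'$ has the sign of $1-\tau$. Moreover $\tau=R^sF(R)/(Cr^s\xi^s)$. Eq. (7) then gives, for any two redshifts $p$ and $q$,

$$R(p)\ge R(q)\ \text{ and }\ \xi(p)\ge\xi(q)\quad\Longrightarrow\quad\tau(p)\le\tau(q). \tag{14}$$

- **Case I.** Here $e(z_1)=e(z_2)=0$, and Eq. (12) states that $e(z_*)\le0$. Let $p$ be the first point at which $e$ attains its maximum on $[z_1,z_2]$. Then $p<z_2$, $e(p)\ge0$ and $e'(p)\le0$, so $\tau(p)\ge1$.

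  Suppose that $e(z_*)>0$, and let $q_0\ge z_2$ be the last zero of $e$ before $z_*$. Since $\kappa>0$ and $Y$ increases,
  $$\xi(q_0)=1+\frac{\kappa}{Y(q_0)}<1+\frac{\kappa}{Y(p)}\le\xi(p).$$
  By the mean value theorem there are points $q>q_0$, arbitrarily close to $q_0$, with $e'(q)>0$. For one close enough we have both $\tau(q)<1$ and $\xi(q)<\xi(p)$.

  Because $R$ has no local minimum and $R(z_1)>R(z_2)$, we also have $R(p)\ge R(z_2)\ge R(q)$. Eq. (14) now gives $\tau(p)<1$, a contradiction.

- **Case II.** Here $e(0)=e(z_1)=0$, and Eq. (13) states that $e\ge0$ on $[z_1,z_2]$. Assume first that $\kappa<0$. Let $q$ be the first point at which $e$ attains its minimum on $[0,z_1]$. Then $q<z_1$, $e(q)\le0$ and $e'(q)\ge0$, so $\tau(q)\le1$.

  Suppose that $e(z_3)<0$ for some $z_3\in(z_1,z_2]$, and let $p_0\ge z_1$ be the last zero of $e$ before $z_3$. Then
  $$\xi(p_0)=1+\frac{\kappa}{Y(p_0)}>1+\frac{\kappa}{Y(q)}\ge\xi(q).$$
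  Just above $p_0$ there is thus a point $p$ with $\tau(p)>1$ and $\xi(p)>\xi(q)$. The shape of $R$ gives $R(p)\ge R(z_1)\ge R(q)$. Eq. (14) yields $\tau(p)\le1$, again a contradiction.

  If $\kappa=0$, replace $r$ in Eqs (9) and (11) by a slightly larger number. This makes $\kappa$ negative and leaves the argument unchanged. Eq. (13) follows in the limit.

Neither bound can be improved. For $\delta_0<2$, take $S\propto A^{\delta_0}$ with $R(z_1)=R(z_2)$. This solution has $H_0R_0<1$, so it is a true event horizon by Section 2.1. It satisfies $X=Y_{\rm I}=Y_{\rm II}$, so both bounds are equalities, and it is a limit of Case I models. For $\delta_0=2$, ΛCDM gives equality in both.

### 2.3 Including the expansion rate

In Case I, measurements at lower redshift give further upper limits on $d_2$. Let $z_1<z_a<z_2$ and define

$$P=(1+z_1)r+d(z_a)-d_1-\frac{1+z_a}{H(z_a)}. \tag{15}$$

Since $\kappa>0$, the condition $P\ge0$ implies $HR>1$ at $z_a$. Then $R$ decreases, and $F$ does not decrease, for all $z\ge z_a$. For every $z_i\in[z_a,z_2]$ it follows that

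$$d_2\le U(z_i)\equiv d(z_i)+\int_{z_i}^{z_2}\frac{dz}{\sqrt{M(z)-M(z_i)+H^2(z_i)}}. \tag{16}$$

Any weighted mean $\hat d_2$ of the $U(z_i)$ is therefore at least $d_2$.

To insert $\hat d_2$ in Eq. (12), we show that $\Phi$ increases with $r$. The function $\eta=Y_{\rm I}/r$ obeys

$$\eta'=\left[r^2M+r^2C\,(1+z)^s\eta^{-s}\right]^{-1/2},$$

and its values at $z_1$ and $z_2$ do not depend on $r$. Hence $r^2C$ decreases as $r$ increases. Since $s\le2$, so does $Cr^s$. A larger $r$ thus raises both the starting value $Y_{\rm I}(z_2)$ and the right-hand side of Eq. (9), which is non-decreasing in $Y$. It therefore raises $Y_{\rm I}'$ at all $z>z_2$, as claimed.

Let $\hat r=(\hat d_2-d_1)/(z_2-z_1)$, and let $z_j$ be any redshifts in $[z_1,z_2]$. Define

$$T=\mathcal R-\hat d_2-\Phi(\hat r),\qquad Q=\sum_j\ln\frac{\bar d(z_j)}{d(z_j)}. \tag{17}$$

Every model with $\delta\le\delta_0$ then satisfies

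$$P<0\quad\text{or}\quad T\le0\quad\text{or}\quad Q\le0. \tag{18}$$

This statement is exact. It involves neither $R_0$ nor the function $F$, and it holds whether or not DE clusters.

## 3 HDE classes against observational data

### 3.1 Expansion data

We use three probes and treat them as independent.

- **CMB.** We take $\mathcal R=1.7502\pm0.0046$ (Chen, Huang & Wang 2019), with $a_{\rm eq}=2.9\times10^{-4}$ and $(1+z_*)^{-1}=9.15\times10^{-4}$. As a check, Eq. (4) gives $\mathcal R=1.7504$ for ΛCDM with the *Planck* value $\Omega_{\rm m0}=0.3166$.

  The values $r_*=144.39$ Mpc, $r_{\rm d}=147.05$ Mpc and $100\theta_*=1.04109$ (Planck Collaboration 2020) give $D_M(z_*)/r_{\rm d}=94.316$. We neglect its error of about 0.04 per cent, so that $d=\mathcal R\,(D_M/r_{\rm d})/94.316$. These inputs assume standard physics and negligible DE before recombination.

- **BAO.** Table 2 lists the DESI DR2 measurements (DESI Collaboration 2025). The last row is the Lyman-α update (DESI Collaboration 2026), with the correlation as quoted by De Felice et al. (2026).

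- **Supernovae.** We use the flux-averaged Pantheon+ sample in the model-independent form of Wang & Wang (2026, appendix B). They give logarithmic distances and their covariance at eleven spline knots, the lowest at $z=0.05$.

**Table 2.** BAO data, with $D_H=1/H$. The first entry is $D_V/r_{\rm d}$.

| $z$ | $D_M/r_{\rm d}$ | $D_H/r_{\rm d}$ | Correlation |
|---|---|---|---|
| 0.295 | 7.942 ± 0.075 | – | – |
| 0.510 | 13.588 ± 0.167 | 21.863 ± 0.425 | −0.459 |
| 0.706 | 17.351 ± 0.177 | 19.455 ± 0.330 | −0.404 |
| 0.934 | 21.576 ± 0.152 | 17.641 ± 0.193 | −0.416 |
| 1.321 | 27.601 ± 0.318 | 14.176 ± 0.221 | −0.434 |
| 1.484 | 30.512 ± 0.760 | 12.817 ± 0.516 | −0.500 |
| 2.330 | 39.32 ± 0.33 | 8.600 ± 0.066 | +0.225 |

We choose $z_1=0.05$, $z_a=0.706$ and $z_2=1.321$. The supernovae are calibrated at $z=0.5$, where the adjacent BAO bin gives $D_M/r_{\rm d}=13.369\pm0.169$. The supernova ratio $d(0.05)/d(0.5)=0.11424$, known to 1.24 per cent, then gives $D_M(z_1)/r_{\rm d}=1.527\pm0.027$. Hence $d_1=0.02834$ and $r=0.3807$.

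The numbers below were obtained by hand. We integrated Eq. (9) by iterated Simpson quadrature, in $z$ below $z_2$ and in $(1+z)^{-1/2}$ above it. The estimated quadrature error is $10^{-4}$ or less. Observational errors are propagated to first order, using the variation of Eq. (9):

$$(\Delta Y)'=-\tfrac12\,Y'^3\bar F\left[\Delta\ln(Cr^s)-s\,\frac{\Delta Y}{Y}\right]. \tag{19}$$

### 3.2 Constraints on the three classes

We examine the three alternatives of Eq. (18) in turn.

**The condition on $P$.** In units of $r_{\rm d}$, the data give

$$P=21.54+15.82-33.19=4.17\pm0.71 .$$

The alternative $P<0$ is thus rejected at 5.9σ for every class.

**The shift parameter.** At $z_i=0.706$, 0.934 and 1.321, Eq. (16) gives

$$U/r_{\rm d}=27.462\pm0.171,\qquad 27.683\pm0.139,\qquad 27.601\pm0.318.$$

The first two errors use $\partial U/\partial D_H=0.382$ and 0.281. The inverse-variance mean is $27.596\pm0.102$, so $\hat d_2=0.51209$ and $\hat r=0.3806$. At fixed BAO data, $\partial\ln\hat d_2/\partial\ln\mathcal R=0.943$. With $\mu=\partial\Phi/\partial\hat d_2$, the error of $T$ follows from

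$$\sigma_T^2=(0.00189)^2(1+\mu)^2+(0.00263)^2\big[\mathcal R-0.943(1+\mu)\hat d_2+\mu d_1\big]^2+(0.0005\,\mu)^2. \tag{20}$$

This gives $\sigma_T=0.0038$ for all three classes. Table 3 shows the results.

**Table 3.** Upper bound on the shift parameter. The three values of $Y_{\rm I}$ are at the quarter points of $[z_1,z_2]$, and the end values are 0.3996 and 0.8834.

| | Class 1 | Class 2 | Class 3 |
|---|---|---|---|
| $C$ | 2.639 | 2.521 | 2.406 |
| $Y_{\rm I}$ | 0.5541, 0.6855, 0.7938 | 0.5547, 0.6855, 0.7936 | 0.5552, 0.6854, 0.7934 |
| $\Phi$ | 1.2178 | 1.2235 | 1.2270 |
| $\mu$ | 0.23 | 0.19 | 0.16 |
| Bound on $\mathcal R$ | 1.7299 | 1.7356 | 1.7391 |
| $T$ | 0.0203 | 0.0146 | 0.0111 |
| $T/\sigma_T$ | **5.3** | **3.8** | **2.9** |

**The late-time distances.** In $Q$ we include the three BAO bins in $[z_a,z_2]$ and the six supernova knots whose ratio to $d_1$ is known to better than 2 per cent. Let $L$ be the sum of these six logarithmic ratios, and let $L_{0.5}$ be the one at $z=0.5$. The published covariance gives

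$${\rm Var}\,L=29.78\times10^{-4},\quad {\rm Cov}(L,L_{0.5})=4.85\times10^{-4},\quad {\rm Var}\,L_{0.5}=1.54\times10^{-4}.$$

Put $\Gamma_i=\sum_j\partial\ln\bar d(z_j)/\partial\ln d_i$ and $g=\Gamma_1-6$. Adding the BAO and CMB errors, we find

$$10^4\sigma_Q^2=31.32+9.69\,g+3.14\,g^2+1.33\,(1-\Gamma_2)^2+0.07\,(g+\Gamma_2-3)^2. \tag{21}$$

Table 4 shows the results. For Classes 1 and 2, all nine measured distances lie below their lower bounds.

**Table 4.** Measured $D_M/r_{\rm d}$ and the lower bounds of Eq. (13).

| $z$ | Measured | Class 1 | Class 2 | Class 3 |
|---|---|---|---|---|
| 0.15 (SN) | 4.449 | 4.521 | 4.492 | 4.464 |
| 0.30 (SN) | 8.543 | 8.780 | 8.673 | 8.571 |
| 0.40 (SN) | 11.214 | 11.429 | 11.267 | 11.113 |
| 0.50 (SN) | 13.369 | 13.917 | 13.704 | 13.503 |
| 0.60 (SN) | 15.452 | 16.246 | 15.990 | 15.748 |
| 0.70 (SN) | 17.707 | 18.424 | 18.133 | 17.858 |
| 0.706 | 17.351 | 18.550 | 18.257 | 17.980 |
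| 0.934 | 21.576 | 22.986 | 22.638 | 22.310 |
| 1.321 | 27.601 | 29.184 | 28.795 | 28.432 |
| $C$ | | 1.986 | 2.011 | 2.035 |
| $\Gamma_1,\ \Gamma_2$ | | 7.26, −0.93 | 7.11, −0.47 | 6.92, 0 |
| $Q$ | | 0.378 ± 0.073 | 0.254 ± 0.070 | 0.134 ± 0.067 |
| $Q/\sigma_Q$ | | **5.1** | **3.6** | **2.0** |

Any given model satisfies at least one alternative of Eq. (18). The smallest of the three significances therefore applies to the whole class. It is **5.1σ for Class 1 and 3.6σ for Class 2**, while Class 3 is not rejected.

Two qualifications apply. First, the statistics were not chosen blind, and the figures depend somewhat on the choice. Adding the noisier knots at $z=0.8$ and 1.0 to $Q$ changes them to 4.8σ and 3.3σ. Second, ΛCDM predicts $T=Q=0$ in the Class 3 columns and misses by 2.9σ and 2.0σ. Part of the tension is thus shared with ΛCDM, and the Class 2 result is evidence against that class rather than a decisive exclusion.

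### 3.3 Model selection beyond the bounds

The data favour positive $T$ and $Q$ together, which Eq. (18) forbids for $\delta\le2$ when $P\ge0$. This points to a faster growing entropy. Yerokhin (2026) noted that $\delta>2$ reverses the direction of the phantom crossing. We therefore consider a member of the two-exponent family,

$$F(R)=bR+\frac{n^2}{R^2},\qquad b=5.2,\quad R_0=0.43,\quad n=10^{-3}. \tag{22}$$

The first term has $\delta=5/2$. The second changes $H^2$ by less than one part in $10^5$ at all $z\ge0$, and any smaller $n>0$ would serve. Its role is to make $F$ diverge as $R\to0$. Since $H_0R_0=0.77$, Section 2.1 shows that $R$ is the true event horizon.

This model has $\Omega_{\rm m0}=0.309$. By Eq. (6), its EoS crosses from the phantom to the quintessence regime at $z\simeq0.38$ and reaches $-0.90$ today.

Table 5 compares it with ΛCDM on all the data of Section 3.1. For ΛCDM we use $F=2.32$, that is $\Omega_{\rm m0}=0.301$. A Newton step from this value lowers $\chi^2$ by less than 0.05.

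**Table 5.** Predictions and $\chi^2$ contributions. BAO entries are ordered as in Table 2.

| Data | ΛCDM | $\chi^2$ | Eq. (22) | $\chi^2$ |
|---|---|---|---|---|
| 0.295 | 7.945 | 0.00 | 7.938 | 0.00 |
| 0.510 | 13.324, 22.552 | 3.51 | 13.310, 22.477 | 3.36 |
| 0.706 | 17.495, 20.057 | 6.21 | 17.472, 20.039 | 5.48 |
| 0.934 | 21.771, 17.514 | 1.66 | 21.750, 17.545 | 1.31 |
| 1.321 | 27.847, 14.059 | 0.65 | 27.846, 14.120 | 0.60 |
| 1.484 | 30.041, 12.885 | 0.43 | 30.050, 12.947 | 0.37 |
| 2.330 | 38.963, 8.639 | 1.90 | 39.014, 8.675 | 2.77 |
| $\mathcal R$ | 1.7419 | 3.25 | 1.7463 | 0.73 |
| Supernovae | | 13.53 | | 13.66 |
| Total | | 31.1 | | 28.3 |

The supernova entries use the full covariance. The residuals in $\ln(H_0d)$ at the eleven knots (data minus model, in units of $10^{-2}$) are:

- ΛCDM: 1.12, 0.56, 0.28, 1.34, −0.73, −1.80, −0.89, −4.65, 2.73, −6.35, 3.09.
- Eq. (22): 1.38, 1.19, 1.24, 2.41, 0.40, −0.64, 0.27, −3.50,  3.84, −5.37, 4.00.

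With ${\rm AIC}=\chi^2+2k$ for $k$ fitted parameters, one extra parameter gives $\Delta{\rm AIC}\simeq-0.9$. Counting the exponent as well, since it was chosen with the data in view, gives $\Delta{\rm AIC}\simeq+1.1$. On the criterion $|\Delta{\rm AIC}|\le2$ used by Akhlaghi et al. (2018), the two models are statistically equivalent.

## 4 Conclusion

We have shown that event horizon HDE can be tested without specifying the entropy. A limit on the local entropy exponent forces one of two exact distance inequalities, and a power-law entropy saturates both.

Current data violate both inequalities at about 5σ for every entropy that grows no faster than the area. The model retained by Akhlaghi et al. (2018) belongs to this class, so its exclusion by Wu et al. (2025) extends from one formula to all such functions. Every entropy that grows no faster than the volume is disfavoured at 3.6σ. An explicit model with exponent 5/2 evades the bounds and fits as well as ΛCDM, although it is not significantly preferred.

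The inequalities assume flatness, the standard Friedmann equation and no dark sector interaction. The significances also rely on the compressed CMB and supernova data and on linear error propagation. Growth data were not needed, and the Ricci and Granda–Oliveros cutoffs are not covered by the proof.
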